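\documentclass{article}
\usepackage{a4,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{defn}{Definition}
\newenvironment{proof}{\par\noindent{\bf Proof }}{\hfill$\square$\par\medskip}
\newcommand{\nx}{\mathord{\bigcirc}}
\newcommand{\ev}{\Diamond}
\newcommand{\imp}{\Rightarrow}
\newcommand{\lstart}{\mathbf{start}}
\newcommand{\ltrue}{\mathbf{true}}
\newcommand{\lfalse}{\mathbf{false}}
\newcommand{\on}{\mathsf{on}}
\newcommand{\off}{\mathsf{off}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\TSAT}{\mathrm{TSAT}}
\newcommand{\BSAT}{\mathrm{BSAT}}

\title{A Dichotomy for Temporal Clause Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we determine which restrictions on the shape of temporal
clauses make reasoning efficient. A restriction is given by a finite set
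$\Gamma$ of relations over a finite domain, containing equality and the
constants. We first show that, if $\Gamma$ has an edge polymorphism, then
satisfiability is in P for initial and step clauses, and is NP-complete once
sometime clauses are added. We then show that, for every other $\Gamma$, both
problems are PSPACE-complete. In branching time the same criterion separates P
from EXPTIME-complete. Finally, we prove that step resolution has refutations
of polynomial length exactly when $\Gamma$ has a near-unanimity polymorphism.
\end{abstract}

\section{Introduction}
\label{intro}

Propositional linear temporal logic (PLTL) is a standard language for
describing systems that evolve in discrete steps. Its satisfiability problem
is PSPACE-complete~\cite{SC85}. Fisher, Dixon and Peim~\cite{FDP01} showed
that every formula can be reduced to a set of clauses of just three kinds.
{\em Initial\/} clauses constrain the first state, {\em step\/} clauses relate
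each state to the next, and {\em sometime\/} clauses demand that something
eventually happens. For this Separated Normal Form (SNF) they gave a complete
resolution method. Their paper ends by asking for the temporal counterparts of
Horn clauses: which restrictions on the normal form allow efficient reasoning?

In classical logic the corresponding question has a complete answer. One fixes
a finite set $\Gamma$ of relations and considers conjunctions of constraints
taken from $\Gamma$. Schaefer~\cite{Sch78} classified the Boolean languages,
and Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20} proved that, over any finite
domain, the satisfiability problem is in P or NP-complete. Domains with more
than two elements are just as natural in temporal reasoning, where a variable
may hold a program location or a bounded counter.

The classical answer does not carry over. Temporal Horn clauses are already
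PSPACE-complete~\cite{CL93}, whereas temporal 2-clauses are
NP-complete~\cite{AKRZ13}. Boolean languages have also been studied under the
name of periodic satisfiability~\cite{Orl81,MHRS98}, and some tractable
periodic languages over larger domains are known~\cite{Che05}. To our
knowledge there has been no classification over arbitrary finite domains. Nor
was it clear that a simple one exists: for quantified constraints, another
problem in PSPACE, several unexpected intermediate complexities
occur~\cite{ZM22}.

In this paper we give the classification. It depends on two well-known kinds
of closure operation, defined in \S\ref{sec.poly}, and is summarised below.
The problems $\TSAT$ and $\TSAT_0$ are satisfiability with and without
sometime clauses, and $\BSAT$ is the branching-time version of $\TSAT_0$. The
last column gives the length of resolution refutations for $\TSAT_0$, where
`exponential' means at least $2^{N^\varepsilon}$ for a family of inputs of
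size $N$ and some $\varepsilon>0$.

\begin{center}
\small
\begin{tabular}{l|llll}
Polymorphisms of $\Gamma$ & $\TSAT_0$ & $\TSAT$ & $\BSAT$ & Refutations\\
\hline
near-unanimity & P & NP-compl. & P & polynomial\\
edge, no near-unanimity & P & NP-compl. & P & exponential\\
no edge & PSPACE-compl. & PSPACE-compl. & EXPTIME-compl. & exponential
\end{tabular}
\end{center}

The main work lies in the last row. One might expect a language to be
PSPACE-complete only if its clauses can compute the next configuration of a
machine, as Horn clauses can. In fact much less is needed. Using a theorem of
Barto~\cite{Bar18}, we show that every language without an edge polymorphism
can define a {\em switch}, which joins two wires when a control signal is on.
The wires need have no influence on the signals, and our signals merely repeat
with short periods. Even so, five wires joined across time by such switches
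can evaluate any quantified Boolean formula.

The paper is organised as follows. Clause languages are introduced in
\S\ref{sec.lang}. Those with an edge polymorphism are treated in
\S\ref{sec.edge} and the remaining ones in \S\ref{sec.noedge}. The
classification is assembled in \S\ref{sec.complex}, and its consequences for
resolution are proved in \S\ref{sec.res}. Examples are given in
\S\ref{sec.eg}, earlier work is discussed in \S\ref{sec.related}, and
\S\ref{sec.summary} concludes.

\section{Temporal Clause Languages}
\label{sec.lang}

\subsection{Syntax}

\begin{defn}{[Clause Language]}
A {\em clause language\/} is a finite set $\Gamma$ of relations on a finite
set $D$, with $|D|\geq 2$, that contains the equality relation and the unary
relation $\{a\}$ for each $a\in D$.
\end{defn}

The language is always fixed, and is not part of the input. Equality lets a
value be copied from one moment to the next, and the singletons play the part
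of literals. We show in \S\ref{sec.const} that the singletons can be omitted.

Let $V$ be a finite set of variables. An {\em atom\/} is an expression
$R(t_1,\ldots,t_r)$, where $R\in\Gamma$ and each $t_i$ is $x$ or $\nx x$ for
some $x\in V$. Here $x$ denotes the current value of the variable and $\nx x$
its next value. An atom without $\nx$ is a {\em present\/} atom.

\begin{defn}{[Clause Set]}
A {\em $\Gamma$-clause set\/} is a finite set of clauses of the forms
$$
\begin{array}{lll}
\lstart\imp A & \mbox{($A$ a present atom)} & \mbox{an initial clause,}\\
A & \mbox{($A$ any atom)} & \mbox{a step clause,}\\
N\lor\ev L & \mbox{($N$ a present atom or $\lfalse$, $L$ a present atom)}
 & \mbox{a sometime clause.}
\end{array}
$$
\end{defn}

When $D=\{0,1\}$ and the relations are given by disjunctions of literals,
these are the clauses of SNF. For instance, $p\land q\imp\nx r$ is the atom
$R(p,q,\nx r)$, where $R$ excludes only $(1,1,0)$. The SNF clause
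$K\imp\ev l$ becomes $\neg K\lor\ev l$, so $\neg K$ must belong to the
language. Some such condition is necessary, since otherwise $K\imp\ev\lfalse$
would express an arbitrary clause.

\subsection{Semantics}

A {\em state\/} is an element of $D^V$. We write $I$ for the set of states
satisfying the initial clauses, and $T$ for the set of pairs $(s,s')$
satisfying the step clauses, with $x$ read in $s$ and $\nx x$ in $s'$. A
{\em path of length $m$\/} is a sequence $s_0,\ldots,s_m$ with $s_0\in I$ and
$(s_t,s_{t+1})\in T$ for $t<m$. A {\em model\/} is an infinite path such that,
for each sometime clause $N\lor\ev L$ and each $t$, either $N$ holds in $s_t$
or $L$ holds in some $s_{t'}$ with $t'\geq t$.

The problem $\TSAT(\Gamma)$ asks whether a given $\Gamma$-clause set has a
model, and $\TSAT_0(\Gamma)$ is its restriction to sets without sometime
clauses.

A {\em branching clause set\/} consists of initial clauses and any number
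$g\geq1$ of groups of step clauses, defining relations $T_1,\ldots,T_g$. A
model assigns a state $s_\nu$ to every $\nu\in\{1,\ldots,g\}^*$, so that the
state at the root is in $I$ and $(s_\nu,s_{\nu d})\in T_d$ for all $\nu$ and
$d$. This corresponds to the initial and step clauses of the normal form for
CTL~\cite{BF99}. The satisfiability problem is denoted by $\BSAT(\Gamma)$.

\subsection{Polymorphisms}
\label{sec.poly}

An operation $f:D^k\to D$ {\em preserves\/} a relation if, applied
coordinatewise to any $k$ tuples of the relation, it yields a tuple of the
relation. A {\em polymorphism\/} of $\Gamma$ is an operation preserving every
relation in $\Gamma$. A {\em pp-formula\/} is an existentially quantified
conjunction of atoms. If $f$ preserves some relations, then it preserves every
relation that is pp-definable from them. There is a converse.

\begin{fact}[\cite{Gei68,BKKR69}]
\label{f.galois}
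A non-empty relation that is preserved by all polymorphisms of $\Gamma$ is
pp-definable from $\Gamma$.
\end{fact}

\begin{defn}{[Near-Unanimity and Edge Operations]}
A {\em near-unanimity\/} operation has arity $k\geq3$ and returns $x$ whenever
at least $k-1$ of its arguments equal $x$. A {\em $k$-edge\/} operation, for
$k\geq2$, is an operation $e$ of arity $k+1$ such that
$$
e(y,y,x,x,\ldots,x)=e(y,x,y,x,\ldots,x)=x,
$$
and $e$ returns $x$ whenever one argument, in position $4$ or later, is $y$
and all the others are $x$.
\end{defn}

Adding a dummy first argument turns a near-unanimity operation into an edge
operation. In any group, $e(a,b,c)=ba^{-1}c$ is a $2$-edge operation.
Languages with an edge polymorphism are also said to have {\em few
subpowers\/}~\cite{BIM10}.

We shall use pp-formulae freely as initial or step clauses. This is only an
abbreviation: the quantified variables are added to $V$ as new variables that
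occur nowhere else.

\section{Languages with an Edge Polymorphism}
\label{sec.edge}

Throughout this section $e$ is a $k$-edge polymorphism of $\Gamma$, and
{\em invariant\/} means preserved by $e$.

\subsection{Representing Relations}

Berman et al.~\cite{BIM10} associate with $e$ a set $M\subseteq D^2$ of
`minority pairs', whose definition we shall not need. The {\em profile\/} of
$R\subseteq D^n$ consists of
\begin{itemize}
\item the pairs $(J,\tau)$, where $J$ is a set of fewer than $k$ coordinates
and $\tau$ is the restriction to $J$ of a tuple of $R$; and
\item the triples $(i,a,b)$, where $(a,b)\in M$ and $R$ contains two tuples
that agree before coordinate $i$ and have the values $a$ and $b$ at $i$.
\end{itemize}
There are $O(n^{k-1})$ possible items. A {\em representation\/} of $R$ is a
subset of $R$ with the same profile. Any representation can be pruned, in
polynomial time, to at most two tuples for each item.

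\begin{fact}[\cite{BIM10,IMM10}]
\label{f.rep}
Let $R\subseteq D^n$ be invariant.
\begin{enumerate}
\item The closure under $e$ of any representation of $R$ is $R$.
\item Given a representation of $R$ and a constraint from $\Gamma$ on its
coordinates, one can compute in polynomial time a representation of the set of
tuples of $R$ that satisfy the constraint.
\end{enumerate}
\end{fact}

\begin{lemma}
\label{l.chain}
A strictly decreasing chain of invariant subsets of $D^n$ has length
$O(n^{k-1})$.
\end{lemma}
\begin{proof}
If $R'\subseteq R$ are invariant and have the same profile, then $R'$ is a
representation of $R$, and so $R'=R$ by Fact~\ref{f.rep}(1). Hence the profile
loses an item at each link of the chain.
\end{proof}

\begin{lemma}
\label{l.pp}
Given representations of some invariant relations, and a pp-formula over these
relations and $\Gamma$, one can compute in polynomial time a pruned
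representation of the relation that the formula defines.
\end{lemma}
\begin{proof}
The profile of $R\times R'$ is determined by those of $R$ and $R'$, so a
product of representations represents the product. Form a product with one
factor $D$ for each free variable, followed by one factor $D$ for each bound
variable, followed by one factor for each occurrence of a represented
relation, pruning after each multiplication. Use Fact~\ref{f.rep}(2) to equate
the coordinates of these last factors with the appropriate variables, and to
impose the atoms from $\Gamma$. Finally, project onto the free variables.
These form an initial segment of the coordinates, so the profile of the
projection is part of the profile of the whole relation. Thus the projected
representation represents the projection.
\end{proof}

In particular, we can test whether the defined relation is empty and, using
the singletons, whether it contains a given tuple.

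\subsection{Initial and Step Clauses}

For a branching clause set, and so for a linear one by taking $g=1$, define
\begin{equation}
\label{e.Q}
Q_0=D^V,\qquad
Q_{j+1}=\{s : \mbox{for each $d$ there is $s'\in Q_j$ with }(s,s')\in T_d\}.
\end{equation}
These sets decrease, and so reach a limit $Q_\infty$. By induction on $j$,
every state occurring in a model belongs to $Q_j$. Conversely, every state of
$Q_\infty$ has a $T_d$-successor in $Q_\infty$ for each $d$. Hence there is a
model if, and only if, $I\cap Q_\infty\neq\emptyset$.

\begin{lemma}
\label{l.P}
$Q_j=Q_\infty$ for some $j=O(|V|^{k-1})$, and both $\TSAT_0(\Gamma)$ and
$\BSAT(\Gamma)$ are in {\rm P}.
\end{lemma}
\begin{proof}
Each $Q_{j+1}$ is defined from $Q_j$ and $\Gamma$ by a pp-formula of
polynomial size. So all the $Q_j$ are invariant, and Lemma~\ref{l.chain} gives
the bound on $j$. Lemma~\ref{l.pp} allows us to compute representations of
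$Q_0,Q_1,\ldots,Q_j$ in turn, and then to test $I\cap Q_j$ for emptiness.
\end{proof}

\subsection{Sometime Clauses}

An eventuality may be fulfilled only after exponentially many steps. However,
we can check such long stretches without listing them. If $T'$ is a relation
between states that is given by a conjunction of atoms, then Lemma~\ref{l.pp}
and repeated squaring yield a representation of its $d$-fold composition
$(T')^d$ in time polynomial in the size of the input and in $\log d$.

\begin{lemma}
\label{l.NP}
$\TSAT(\Gamma)$ is in {\rm NP}.
\end{lemma}
\begin{proof}
A certificate consists of states $a_0,\ldots,a_m$, an index $h<m$ with
$a_h=a_m$, and positive integers $d_0,\ldots,d_{m-1}\leq|D|^{|V|}$, written in
binary. For each sometime clause $c=(N\lor\ev L)$ it also gives either
\begin{enumerate}
\item[(i)] an index $j$ with $h\leq j<m$ such that $L$ holds in $a_j$; or
\item[(ii)] an index $j_c\leq h$ such that either $j_c=0$, or else $L$ holds
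in $a_{j_c-1}$ and $d_{j_c-1}=1$.
\end{enumerate}
Let $T_{(j)}$ be $T$ with the extra requirement that the current state
satisfies $N$ for every clause $c$ of kind (ii) with $j_c\leq j$. We require
that $a_0\in I$ and that $(a_j,a_{j+1})\in (T_{(j)})^{d_j}$ for all $j<m$.
This can be checked in polynomial time.

Given a certificate, concatenate the corresponding sequences of states and
repeat the part from $a_h$ to $a_m$ for ever. For a clause of kind (i), $L$
holds infinitely often. For a clause of kind (ii), $N$ holds from $a_{j_c}$
onwards, and $L$ holds at the preceding moment, if there is one. So we have a
model.

Conversely, take a model. For each clause $c$ whose $L$ holds only finitely
often, let $t_c$ be the least time from which $L$ is always false. Then $N$
holds at all times from $t_c$ onwards. Mark time $0$, each $t_c$, and each
$t_c-1$ that is non-negative. Mark a time $t^*$, no earlier than these, whose
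state recurs infinitely often. For each remaining clause mark a time after
$t^*$ at which its $L$ holds, and finally mark a still later time with the
same state as $t^*$. Let $a_0,\ldots,a_m$ be the states at the marked times,
with $a_h$ at $t^*$ and $a_{j_c}$ at $t_c$. Let $d_j$ be the least positive
$d$ with $(a_j,a_{j+1})\in(T_{(j)})^d$. It exists, it is at most the number of
states, and it is $1$ if the two marked times are adjacent. This is a
certificate, and $m$ is linear in the number of sometime clauses.
\end{proof}

\begin{lemma}
\label{l.NPhard}
$\TSAT(\Gamma)$ is {\rm NP}-hard for every clause language $\Gamma$.
\end{lemma}
\begin{proof}
Satisfiability of 3-clauses, each having only positive or only negative
literals, is NP-complete~\cite{GJ79}. Fix distinct $a,b\in D$. For each
3-clause, with variables $z_0,z_1,z_2$, take new variables $y_0,y_1,y_2$ and
the clauses $\lstart\imp y_i=z_i$ and $\nx y_i=y_{(i+1)\bmod 3}$. Add
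$\lfalse\lor\ev(y_0=a)$ if the 3-clause is positive, and
$\lfalse\lor\ev(y_0=b)$ if it is negative. As $y_0$ cycles through the initial
values of $z_0,z_1,z_2$, there is a model exactly when these initial values
can be chosen so that each positive 3-clause contains an $a$ and each negative
one contains a $b$. This is equivalent to satisfiability.
\end{proof}

\section{Languages without an Edge Polymorphism}
\label{sec.noedge}

We first show that such a language defines a switch. We then build a clock,
describe a quantified Boolean formula as a long product of permutations, and
use switches driven by the clock to multiply out that product.

\subsection{Switches}

\begin{defn}{[Switch]}
A {\em switch\/} for $\Gamma$ consists of pp-definable relations
$C\subseteq D^m$ and $W\subseteq D^m\times C\times C$, together with tuples
$\on,\off\in D^m$ and $u,v\in C$, such that
\begin{enumerate}
\item $W(\off,c,c')$ holds for all $c,c'\in C$; and
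\item $W(\on,c,c')$ defines an equivalence relation $\theta$ on $C$, and
$(u,v)\notin\theta$.
\end{enumerate}
\end{defn}

Let $\mathbf A$ be the algebra on $D$ whose operations are the polymorphisms
of $\Gamma$. Let $F\subseteq D^{D^4}$ be the set of $4$-ary polymorphisms.
This is a subalgebra of a power of $\mathbf A$, and it is the free algebra, in
the variety generated by $\mathbf A$, on the four projections
$x_1,x_2,x_3,x_4$. Define three congruences on $F$:
$$
\begin{array}{ll}
\alpha & \mbox{is generated by $(x_1,x_4)$ and $(x_2,x_3)$,}\\
\beta & \mbox{is generated by $(x_1,x_2)$ and $(x_3,x_4)$,}\\
\gamma & \mbox{is generated by $(x_2,x_3)$ together with $\alpha\cap\beta$.}
\end{array}
$$

\begin{fact}[Day~\cite{Day69}]
\label{f.day}
The variety generated by $\mathbf A$ is congruence modular if, and only if,
$(x_1,x_4)\in\gamma$.
\end{fact}

\begin{fact}[Barto~\cite{Bar18}]
\label{f.barto}
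If $\Gamma$ is finite and the variety generated by $\mathbf A$ is congruence
modular, then $\Gamma$ has an edge polymorphism.
\end{fact}

The next lemma is a version of the `pentagon' construction of Bova, Chen and
Valeriote~\cite{BCV13}.

\begin{lemma}
\label{l.switch}
A clause language without an edge polymorphism has a switch.
\end{lemma}
\begin{proof}
By Facts~\ref{f.day} and~\ref{f.barto}, $(x_1,x_4)\notin\gamma$. For
$b,c,c'\in F$, write $c\approx_b c'$ if there are $p,p'\in F$ with
$$
p\mathrel{\alpha}b,\qquad p'\mathrel{\alpha}b,\qquad
p\mathrel{\beta}c,\qquad p'\mathrel{\beta}c',\qquad p\mathrel{\gamma}p'.
$$
Each $\approx_b$ is symmetric. It is also transitive. Indeed, if $(p,p')$
witnesses $c\approx_b c'$ and $(q,q')$ witnesses $c'\approx_b c''$, then
$(p',q)\in\alpha\cap\beta\subseteq\gamma$, and so $(p,q')$ witnesses
$c\approx_b c''$.

The pair $(x_2,x_3)$ witnesses $x_1\approx_{x_2}x_4$. The pairs $(x_1,x_1)$
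and $(x_4,x_4)$ witness $x_1\approx_{x_1}x_1$ and $x_4\approx_{x_1}x_4$.
Suppose that $(p,p')$ witnessed $x_1\approx_{x_1}x_4$. Then $(p,x_1)$ and
$(p',x_4)$ would both lie in $\alpha\cap\beta$, giving
$x_1\mathrel{\gamma}p\mathrel{\gamma}p'\mathrel{\gamma}x_4$, a contradiction.

Now put $m=|D|^4$, $\on=x_1$, $\off=x_2$, $u=x_1$, $v=x_4$, and
$$
C=\{c\in F : c\approx_{x_2}x_1\mbox{ and }c\approx_{x_1}c\},\qquad
W=\{(b,c,c')\in F\times C\times C : c\approx_b c'\}.
$$
By the above, $u,v\in C$, any two elements of $C$ are related by
$\approx_{\off}$, and $\approx_{\on}$ is an equivalence relation on $C$ that
separates $u$ from $v$. The relations $F$, $\alpha$, $\beta$ and $\gamma$ are
preserved by all polymorphisms, and so are pp-definable by
Fact~\ref{f.galois}. Since $\Gamma$ contains the singletons, $C$ and $W$ are
pp-definable too.
\end{proof}

Fix a switch for the rest of this section. A {\em block\/} is an $m$-tuple of
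variables. A {\em signal\/} is a block whose value will always be $\on$ or
$\off$, read as true or false. A {\em guard\/} is a formula built from
signals, $\ltrue$ and $\lfalse$ using $\land$ and $\lor$.

\begin{lemma}
\label{l.guard}
Given a guard $f$ and blocks $c,c'$, one can construct in polynomial time a
pp-formula $[f\imp c\mathrel{\theta}c']$ with the following property. Whenever
every signal is $\on$ or $\off$, the formula holds if, and only if,
$c,c'\in C$ and either $f$ is false or $c\mathrel{\theta}c'$.
\end{lemma}
\begin{proof}
For a signal $b$ take $W(b,c,c')$, and treat $\ltrue$ and $\lfalse$ as the
constant signals $\on$ and $\off$. For $f_1\lor f_2$ take the conjunction of
the formulae for $f_1$ and $f_2$. For $f_1\land f_2$ take
$$
\exists d\,\big([f_1\imp c\mathrel{\theta}d]\land[f_2\imp d\mathrel{\theta}c']\big).
$$
If $f_1$ is false then $d=c'$ is a witness, and if $f_2$ is false then $d=c$
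is a witness. If both are true, there is a witness exactly when
$c\mathrel{\theta}c'$.
\end{proof}

\subsection{A Clock}

Equality does not allow us to increment a binary counter, but it does allow us
to count modulo small primes. Given $n\geq1$, let $P$ be the product of the
first $\ell=4n+1$ primes, so that $P\geq 2\cdot16^n$. For each of these primes
$p$ and each residue $r$ modulo $p$, take a signal $b_{p,r}$, with the clauses
\begin{equation}
\label{e.clock}
\lstart\imp b_{p,0}=\on,\qquad
\lstart\imp b_{p,r}=\off\ \ (r\neq0),\qquad
\nx b_{p,r}=b_{p,(r-1)\bmod p}.
\end{equation}
These clauses have size polynomial in $n$. They force $b_{p,r}$ to be $\on$ at
time $t$ if $t\equiv r\pmod p$, and $\off$ otherwise. Write $\bar t$ for
$t\bmod P$.

\begin{lemma}
\label{l.clock}
Given a Boolean formula $\chi$ in the binary digits of $\bar t$, one can
construct, in time polynomial in $n$ and the size of $\chi$, a guard that is
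true at exactly those times $t$ at which $\chi$ holds.
\end{lemma}
\begin{proof}
We use the standard conversion from residues to binary
notation~\cite{BCH86}. Let $E_{p,r}<P$ be congruent to $r$ modulo $p$ and to
$0$ modulo the other primes. These numbers have $O(n\log n)$ bits and can be
computed in advance. The sum $Z=\sum_p E_{p,\,t\bmod p}$ is less than $\ell P$
and is congruent to $t$ modulo $P$. Each bit of each summand is a disjunction
of signals.

Add the summands by a tree of carry-save adders followed by one carry-lookahead
adder. Then, in parallel for all $j<\ell$, compute $Z-jP$, and select the one
result that lies in $[0,P)$. This is a circuit for $\bar t$ with fan-in two and
depth $O(\log n)$, so it unfolds into formulae of polynomial size. Substitute
these into $\chi$, push the negations down to the signals, and replace
$\neg b_{p,r}$ by $\bigvee_{r'\neq r}b_{p,r'}$.
\end{proof}

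\subsection{A Product of Permutations}

This subsection follows Barrington~\cite{Bar89} and Cai and
Furst~\cite{CF91}. We give the details because we need the factors of the
product to be described by small formulae.

Let $\psi(z_1,\ldots,z_n)$ be a Boolean formula, with $n$ even. For bit
strings $w$ of length at most $n$, define $\val(w)=\psi(w)$ if $|w|=n$, and
$$
\val(w)=1-\val(w0)\,\val(w1)
$$
otherwise. Two consecutive levels of this recursion compute a disjunction of
conjunctions. Hence $\val(\epsilon)$, for the empty string $\epsilon$, is the
truth value of
$\exists z_1\forall z_2\cdots\exists z_{n-1}\forall z_n\,\psi$, and deciding
whether it is $1$ is PSPACE-complete~\cite{SM73}.

We multiply permutations of $\{1,\ldots,5\}$ from left to right, and put
$\sigma=(1\,2\,3\,4\,5)$.

\begin{lemma}
\label{l.nand}
There are permutations $h_0,h_2,h_4,h_6,h_8$ such that, for all
$a,b\in\{0,1\}$,
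$$
h_0\,\sigma^a\,h_2\,\sigma^b\,h_4\,\sigma^a\,h_6\,\sigma^b\,h_8=\sigma^{1-ab}.
$$
\end{lemma}
\begin{proof}
The $5$-cycles $\rho=(1\,2\,3\,4\,5)$ and $\tau=(1\,3\,5\,4\,2)$ satisfy
$\rho\tau\rho^{-1}\tau^{-1}=(1\,3\,2\,5\,4)$. All $5$-cycles are conjugate, so
after conjugating $\rho$ and $\tau$ we may assume that this commutator is
$\sigma^{-1}$. Then
$\rho^a\tau^b\rho^{-a}\tau^{-b}\sigma=\sigma^{1-ab}$. Now write each of
$\rho$, $\tau$, $\rho^{-1}$ and $\tau^{-1}$ as a conjugate of $\sigma$.
\end{proof}

Let $h_9,\ldots,h_{15}$ be the identity. Call the hexadecimal digits $1,3,5,7$
{\em active}, and put $\hat1=\hat5=0$ and $\hat3=\hat7=1$. For $t<16^n$, with
hexadecimal digits $d_1\ldots d_n$ (most significant first), define a
permutation $\pi_t$ as follows.
\begin{itemize}
\item If all the digits are active, then
$\pi_t=\sigma^{\psi(\hat d_1,\ldots,\hat d_n)}$.
\item Otherwise, let $d_j$ be the first inactive digit. Then $\pi_t=h_{d_j}$
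if all later digits are $0$, and $\pi_t$ is the identity if not.
\end{itemize}
For fixed $i$ and $i'$, this definition gives a Boolean formula of polynomial
size, in the bits of $t$, stating that $\pi_t$ maps $i$ to $i'$.

\begin{lemma}
\label{l.product}
$\pi_0\pi_1\cdots\pi_{16^n-1}=\sigma^{\val(\epsilon)}$.
\end{lemma}
\begin{proof}
We show that, for any active digits $d_1,\ldots,d_j$, the ordered product of
the $\pi_t$ over all $t$ beginning with these digits is $\sigma^{\val(w)}$,
where $w=\hat d_1\ldots\hat d_j$. For $j=n$ this is the definition. For $j<n$,
group the factors by their next digit $d$. An inactive $d$ contributes $h_d$.
By downward induction on $j$, an active $d$ contributes
$\sigma^{\val(w\hat d)}$. The product is therefore the left-hand side in
Lemma~\ref{l.nand}, with $a=\val(w0)$ and $b=\val(w1)$.
\end{proof}

\subsection{The Reduction}

Given $\psi$, let $S_\psi$ consist of the clock~(\ref{e.clock}) and the
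following clauses on five further blocks $c_1,\ldots,c_5$. The conditions on
$\bar t$ are turned into guards by Lemma~\ref{l.clock}.
\begin{align}
&\lstart\imp c_1=u,\qquad \lstart\imp c_i=v && (2\leq i\leq5)\label{e.init}\\
&[(\bar t<16^n\mbox{ and $\pi_{\bar t}$ maps $i$ to $i'$})
   \imp c_i\mathrel{\theta}\nx c_{i'}] && (1\leq i,i'\leq5)\label{e.move}\\
&[(\bar t=16^n)\imp c_1\mathrel{\theta}v]\label{e.test}
\end{align}
This set has no sometime clauses and can be constructed in polynomial time.

\begin{lemma}
\label{l.pspace}
$S_\psi$ always has a path of length $16^n$. If $\val(\epsilon)=1$ then it has
a model, and if $\val(\epsilon)=0$ then it has no path of length $16^n+1$.
\end{lemma}
\begin{proof}
For $t\leq16^n$, let $i_t$ be the image of $1$ under $\pi_0\cdots\pi_{t-1}$.
At time $t$, give $c_{i_t}$ the value $u$ and the other four blocks the value
$v$. At all later times give all five blocks the value $v$. By
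Lemma~\ref{l.guard}, the quantified variables can be chosen so that
(\ref{e.init}) holds, (\ref{e.move}) holds at all times, and (\ref{e.test})
holds at all times except possibly $t=16^n$. This gives a path of length
$16^n$. If $\val(\epsilon)=1$ then $i_{16^n}=2$ by Lemma~\ref{l.product}, so
(\ref{e.test}) holds at time $16^n$ as well, and we have a model.

Suppose that $\val(\epsilon)=0$, and consider a path of length $16^n+1$. By
(\ref{e.init}), (\ref{e.move}) and induction, the value of $c_{i_t}$ at time
$t$ is $\theta$-related to $u$ for all $t\leq16^n$. Now $i_{16^n}=1$, so
(\ref{e.test}) gives $u\mathrel{\theta}v$, a contradiction.
\end{proof}

\subsection{Branching Time}

In a tree, the choice of a branch can write bits into the signals, and no
clock is needed.

\begin{lemma}
\label{l.exptime}
If $\Gamma$ has a switch then $\BSAT(\Gamma)$ is {\rm EXPTIME}-hard.
\end{lemma}
\begin{proof}
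Acceptance by an alternating Turing machine in polynomial space is
EXPTIME-complete~\cite{CKS81}, and so is its complement. Code a configuration
as a bit vector, with a bit for each control state, each head position, and
each pair of a cell and a symbol. An {\em update\/} overwrites certain fixed
bits with fixed values and keeps the rest. A {\em rule\/} is a conjunction $f$
of bits together with a list of $q\geq0$ updates. Call a vector
{\em accepting\/} if, inductively, it satisfies $f$ for some rule all of whose
updates take it to accepting vectors.

The machine is described by polynomially many rules, in which $f$ tests the
control state, the head position and the scanned symbol. An accepting control
state has rules with no updates, an existential state has one rule for each
transition, and a universal state has rules listing all the applicable
transitions.

We take one signal for each bit, initialised to the initial configuration, and
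one group of step clauses for each update of each rule. The clauses of the
group copy or overwrite the signals as the update prescribes. Thus each node of
the tree carries a definite vector. Take two more blocks $y$ and $z$, with
$\lstart\imp y=u$ and $\lstart\imp z=v$. For each rule, take new blocks
$w_0,\ldots,w_q$. Put the clauses $[f\imp y\mathrel{\theta}w_0]$ and $w_q=z$
in every group, and put $\nx y=w_{i-1}$ and $\nx z=w_i$ in the group of the
$i$-th update of the rule.

By induction on acceptance, in any model we have $y\mathrel{\theta}z$ at every
node with an accepting vector. So there is no model if the initial
configuration is accepting.

Otherwise, we construct a model from the root downwards, giving $y$, $z$ and
the $w_i$ values in $\{u,v\}$ so that $y=z$ at all nodes with accepting
vectors. Consider a node and a rule. If $y=z$ or $f$ is false, give all the
$w_i$ the value of $z$. If not, the vector is not accepting and satisfies $f$,
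so some update of the rule, say the $i$-th, leads to a non-accepting vector.
Give $w_0,\ldots,w_{i-1}$ the value of $y$, and $w_i,\ldots,w_q$ the value of
$z$. In both cases the clauses are satisfied, and $y\neq z$ only at a child
whose vector is not accepting.
\end{proof}

\section{Complexity}
\label{sec.complex}

\subsection{The Classification}

\begin{theorem}[Linear Time]
\label{t.linear}
Let $\Gamma$ be a clause language. If $\Gamma$ has an edge polymorphism, then
$\TSAT_0(\Gamma)$ is in {\rm P} and $\TSAT(\Gamma)$ is {\rm NP}-complete.
Otherwise both problems are {\rm PSPACE}-complete.
\end{theorem}
\begin{proof}
The first statement is given by Lemmas~\ref{l.P}, \ref{l.NP}
and~\ref{l.NPhard}. Hardness in the second follows from Lemmas~\ref{l.switch}
and~\ref{l.pspace}. Both problems are in PSPACE~\cite{SC85}, as a clause set
translates directly into PLTL using a proposition for each pair of a variable
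and a value.
\end{proof}

\begin{theorem}[Branching Time]
\label{t.branching}
If $\Gamma$ has an edge polymorphism then $\BSAT(\Gamma)$ is in {\rm P}.
Otherwise it is {\rm EXPTIME}-complete, and hence not in {\rm P}.
\end{theorem}
\begin{proof}
Use Lemmas~\ref{l.P}, \ref{l.switch} and~\ref{l.exptime}. For membership of
EXPTIME, compute the sets~(\ref{e.Q}) explicitly.
\end{proof}

The criterion is decidable. By Facts~\ref{f.day} and~\ref{f.barto}, and since
edge operations imply congruence modularity~\cite{BIM10}, it is enough to
compute $\gamma$ on the finite algebra $F$.

The same proofs classify the basic problem of symbolic model checking. Given
initial clauses, step clauses and a conjunction $G$ of present atoms,
{\em reachability\/} asks whether some finite path ends in a state satisfying
$G$.

\begin{corollary}
Reachability is in {\rm NP} if $\Gamma$ has an edge polymorphism, and is
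{\rm PSPACE}-complete otherwise.
\end{corollary}
\begin{proof}
In the first case, guess the two end states and a length $d\leq|D|^{|V|}$, and
check them against $T^d$. In the second, use $S_\psi$ and let $G$ say that the
clock shows $\bar t=16^n+1$. Membership of PSPACE follows by guessing the path
one state at a time.
\end{proof}

\subsection{Languages without Constants}
\label{sec.const}

Suppose that $\Gamma$ contains equality but not necessarily the singletons.
Choose a unary polymorphism $f$ whose image $D'$ is as small as possible. Let
$\Gamma'$ consist of the restrictions of the relations of $\Gamma$ to $D'$,
together with the singletons of $D'$. Each of our three problems for $\Gamma$
is equivalent, under polynomial-time reductions, to the same problem for
$\Gamma'$. So Theorems~\ref{t.linear} and~\ref{t.branching} classify $\Gamma$
as well, the case $|D'|=1$ being trivial.

The argument is the usual one. Atoms occur only positively in clauses, so $f$
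maps models to models with values in $D'$. This gives one reduction. For the
other, introduce a variable $v_a$ for each $a\in D'$, with $\nx v_a=v_a$ in
every group. Add $\lstart\imp R(v_{a_1},\ldots,v_{a_r})$ for each
$R\in\Gamma$ and each tuple $(a_1,\ldots,a_r)$ of $R$ over $D'$, and replace
each singleton atom $x=a$ by $x=v_a$. Given a model of the result, apply $f$.
The map sending $a$ to the value of $v_a$ now preserves the restricted
relations, and it is a permutation of $D'$ by minimality. Its inverse is one of
its powers, and applying that inverse yields a model of the original set.

\section{Resolution}
\label{sec.res}

We now return to the method of~\cite{FDP01}, and ask for which languages it is
itself efficient. In this section clause sets are linear and have no sometime
clauses.

\subsection{Translation into SNF}

Take a proposition symbol $p_{x,a}$ for each $x\in V$ and $a\in D$. For each
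$x$, include $\lstart\imp K$ and $\ltrue\imp\nx K$ whenever $K$ is
$\bigvee_a p_{x,a}$, or is $\neg p_{x,a}\lor\neg p_{x,b}$ with $a\neq b$.

For a partial assignment $\nu$ to $V$, write $[\nu]$ for the conjunction of
the symbols $p_{x,\nu(x)}$, and $\neg[\nu]$ for the disjunction of their
negations. For each initial clause, include $\lstart\imp\neg[\nu]$ for every
partial assignment $\nu$ to its variables that cannot be extended to satisfy
it. For each step clause, include $[\nu]\imp\nx\neg[\nu']$ whenever the
partial assignments $\nu$ to its current variables and $\nu'$ to its next
variables cannot together be extended to satisfy it. As $\Gamma$ is fixed, the
number of SNF clauses is linear in the size of the input.

\subsection{Resolution Rules}

In the absence of sometime clauses, the method has three rules. {\em Initial
resolution\/} is classical resolution on the right-hand sides of initial
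clauses. {\em Step resolution\/} derives $B\land B'\imp\nx(K\lor K')$ from
$B\imp\nx(K\lor p)$ and $B'\imp\nx(K'\lor\neg p)$. {\em Rewriting\/} derives
$\lstart\imp\neg B$ and $\ltrue\imp\nx\neg B$ from $B\imp\nx\lfalse$. A
refutation is a derivation of $\lstart\imp\lfalse$. Simplification and
subsumption are also allowed, and do not affect our arguments.

We need three facts about classical constraints. A classical instance is
translated in the same way as our initial clauses. The translation
in~\cite{AO19} lists only total assignments to each constraint, but the
additional clauses are subsumed by clauses derivable from these in a bounded
number of steps.

\begin{fact}[Baker and Pixley~\cite{BP75}]
\label{f.bp}
If $R$ is preserved by a near-unanimity operation of arity $k$, then a tuple
belongs to $R$ whenever its restriction to each set of fewer than $k$
coordinates extends to a tuple of $R$.
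\end{fact}

\begin{fact}[Atserias and Ochremiak~\cite{AO19}]
\label{f.ao}
If a finite language has bounded width, in the sense of~{\rm\cite{FV98}}, then
its unsatisfiable classical instances have resolution refutations whose
clauses have bounded size. Otherwise, some family of its unsatisfiable
instances requires refutations of exponential length.
\end{fact}

\begin{fact}[\cite{FV98,LZ07,BIM10}]
\label{f.nu}
A clause language has a near-unanimity polymorphism if, and only if, it has
both an edge polymorphism and bounded width.
\end{fact}

The forward direction of Fact~\ref{f.nu} is in~\cite{FV98}. For the converse,
bounded width makes the variety congruence
meet-semidistributive~\cite{LZ07} and an edge operation makes it congruence
modular. It is then congruence distributive, and a congruence distributive
variety with an edge term has a near-unanimity term~\cite{BIM10}.

\subsection{Length of Refutations}

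\begin{lemma}
\label{l.resup}
If $\Gamma$ has a near-unanimity polymorphism, then every unsatisfiable
$\Gamma$-clause set has a refutation of polynomial length in which every
clause has a bounded number of literals.
\end{lemma}
\begin{proof}
Let the polymorphism have arity $k$, and call a relation invariant if this
operation preserves it. The invariant relations of any bounded arity form a
finite language of bounded width, so Fact~\ref{f.ao} applies to them.

We show, by induction on $j$, that the set $Q_j$ of~(\ref{e.Q}) is defined by
polynomially many invariant constraints, each on fewer than $k$ variables,
with the following property. For each assignment $\nu$ that one of them
forbids, we have derived $\lstart\imp K$ and $\ltrue\imp\nx K$ for some
subclause $K$ of $\neg[\nu]$. For $Q_0$ no constraints are needed.

Step resolution cannot resolve on current variables, so we separate their
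occurrences. Let $O$ be the set of pairs $(c,x)$, where $c$ is a step clause
and $x$ is a current variable of $c$. Let $Q^\sharp\subseteq D^O$ consist of
those $\mu$ for which some $s'\in Q_j$ satisfies every step clause $c$, when
each current variable $x$ of $c$ has the value $\mu(c,x)$ and the next
variables are read in $s'$. This relation is invariant. A state $s$ belongs to
$Q_{j+1}$ exactly when the map $s^\sharp:(c,x)\mapsto s(x)$ belongs to
$Q^\sharp$. By Fact~\ref{f.bp}, this is so exactly when, for every
$J\subseteq O$ with $|J|<k$, the restriction of $s^\sharp$ to $J$ extends to a
member of $Q^\sharp$. For each $J$, that is an invariant constraint on the
variables occurring in $J$. These are our constraints for $Q_{j+1}$.

Suppose that the constraint for $J$ forbids $\nu$. Form a classical instance
on the next variables as follows. Include the constraints defining $Q_j$. For
each step clause $c$, include the constraint obtained by giving $x$ the value
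$\nu(x)$ whenever $(c,x)\in J$, and quantifying existentially over the other
current variables of $c$. By the choice of $\nu$, this instance is
unsatisfiable. Its relations are invariant and of bounded arity, so it has a
refutation with clauses of bounded size, and thus of polynomial length. We may
take this refutation to start from the clauses that forbid total assignments
to its constraints, together with the clauses giving each variable one value.

Each of these clauses contains the right-hand side of an available step
clause, whose left-hand side uses only symbols from $[\nu]$. We can therefore
follow the refutation by step resolution, obtaining $B\imp\nx\lfalse$, where
$B$ is part of $[\nu]$. Rewriting gives the two clauses required. There are
polynomially many pairs $(J,\nu)$, and this completes the induction.

By Lemma~\ref{l.P}, $I\cap Q_j=\emptyset$ for some polynomially bounded $j$.
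The initial clauses and the constraints for $Q_j$ then form an unsatisfiable
classical instance with invariant relations. Fact~\ref{f.ao} supplies the
final part of the refutation, by initial resolution.
\end{proof}

\begin{lemma}
\label{l.resdown}
If a clause set has a path of length $m$, then every refutation of it uses
rewriting more than $m$ times.
\end{lemma}
\begin{proof}
Let the path be $s_0,\ldots,s_m$. We claim that, after $j\leq m$ rewritings,
every initial clause derived is true in $s_0$, and every step clause derived
is true of $(s_t,s_{t+1})$ for all $t<m-j$. This holds for the input, and is
preserved by the two resolution rules. Suppose that $j<m$ and we rewrite
$B\imp\nx\lfalse$. Then $B$ is false in $s_0,\ldots,s_{m-j-1}$. So
$\lstart\imp\neg B$ is true in $s_0$, and $\ltrue\imp\nx\neg B$ is true for
$t<m-j-1$. This proves the claim, which rules out $\lstart\imp\lfalse$.
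\end{proof}

\begin{theorem}[Resolution]
\label{t.res}
If $\Gamma$ has a near-unanimity polymorphism, then resolution restricted to
clauses of a suitable bounded size decides $\TSAT_0(\Gamma)$ in polynomial
time. Otherwise there are $\varepsilon>0$ and an infinite family of
unsatisfiable instances of $\TSAT_0(\Gamma)$ whose members of size $N$ require
refutations of length at least $2^{N^\varepsilon}$.
\end{theorem}
\begin{proof}
There are only polynomially many clauses of bounded size, so the first
statement follows from Lemma~\ref{l.resup} and soundness.

If $\Gamma$ has no edge polymorphism, take $S_\psi$ for
$\psi(z_1,\ldots,z_n)=z_1\land\neg z_1$. This set is unsatisfiable and has
size polynomial in $n$. By Lemmas~\ref{l.pspace} and~\ref{l.resdown}, its
refutations have more than $16^n$ steps.

If $\Gamma$ has an edge polymorphism but no near-unanimity polymorphism, then
it does not have bounded width, by Fact~\ref{f.nu}. Use the hard classical
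instances of Fact~\ref{f.ao} as initial clauses. The only step clauses of the
translation say that each variable has one value, and they never yield
$\nx\lfalse$. So any refutation is a classical one.
\end{proof}

\section{Examples}
\label{sec.eg}

\subsection{Boolean Languages}

Post's description of the Boolean clones~\cite{Pos41} shows that a finite
Boolean clause language has an edge polymorphism exactly when all its
relations can be defined by conjunctions from one of the following classes:
\begin{enumerate}
\item clauses with at most two literals;
\item unit clauses, implications $p\imp q$, and positive clauses;
\item unit clauses, implications $p\imp q$, and negative clauses;
\item linear equations modulo $2$.
\end{enumerate}
In the first three cases there is a near-unanimity polymorphism, and
resolution is polynomial. Equations in three variables are tractable, but not
by resolution. Every other finite Boolean language, including that of Horn
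3-clauses, is PSPACE-complete.

\subsection{Bounded Counters}

Let $D=\{0,\ldots,K\}$, and let $\Gamma$ contain equality, the singletons, the
relations $x\leq y+a$ and the relations $x\geq a\lor y\geq b$, for constants
$a$ and $b$ of magnitude at most $K$. A typical step clause is
$\nx x\leq y+1$. The median of three values preserves all these relations, so
the language falls in the first row of the table.

\subsection{An Easy Classical Language that is Temporally Hard}

Let $D=\{0,1,\on,\off\}$, and add to equality and the singletons the single
relation
$$
W=\{(\off,c,c') : c,c'\in\{0,1\}\}\ \cup\ \{(\on,c,c) : c\in\{0,1\}\}.
$$
Classical instances are very easy. After merging the variables that are
required to be equal, set every unforced control variable to $\off$. Apart
from local checks, it only remains to test whether $0$ and $1$ are connected
in an undirected graph. No constraint on the data can ever force a control
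variable to be $\on$. Nevertheless $W$ is a switch, so $\TSAT_0$ is
PSPACE-complete and $\BSAT$ is EXPTIME-complete for this language.

\section{Related Work}
\label{sec.related}

We discuss work on temporal logic, on periodic constraints, and on the two
techniques that our hardness proof combines.

\subsection{Fragments of PLTL}

Sistla and Clarke~\cite{SC85} classified fragments by their temporal
operators, Demri and Schnoebelen~\cite{DS02} by nesting depth and number of
propositions, and Bauland et al.~\cite{BSSSV09} by their Boolean connectives.
Restrictions on clauses were considered by Chen and Lin~\cite{CL93}, who
showed the Horn fragment to be PSPACE-complete, and by Artale et
al.~\cite{AKRZ13}, who classified Horn, Krom and core fragments of a normal
form based on SNF. Their formulae may use temporal operators in ways that our
clauses do not, but only a few Boolean clause shapes are treated.

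Dixon, Fisher and Konev~\cite{DFK07} obtain tractability by dividing the
propositions into a bounded number of sets, with exactly one member of each
set true at any moment. This bounds the number of variables and lets their
domains grow. We fix the domain and let the number of variables grow, so our
tractable classes have exponentially many states.

\subsection{Periodic Constraints}

A set of step clauses is a one-dimensional periodic constraint problem.
Orlin~\cite{Orl81} proved that periodic Boolean satisfiability is
PSPACE-complete. Marathe et al.~\cite{MHRS98} studied Schaefer's classes for
periodic specifications, with and without boundary conditions, and the Boolean
case of $\TSAT_0$ should be regarded as belonging to that line of work. H.
Chen~\cite{Che05} identified tractable classes of periodic problems over
larger domains. These are sufficient conditions for tractability, in a setting
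without initial clauses. Theorem~\ref{t.linear} gives a condition that is both
sufficient and, unless P $=$ PSPACE, necessary, when initial clauses are
present.

\subsection{Few Subpowers and Bottleneck Computation}

The theory of edge operations and their algorithm are due to Berman et
al.~\cite{BIM10} and Idziak et al.~\cite{IMM10}, and our upper bounds are
applications of them. Bova, Chen and Valeriote~\cite{BCV13} used the failure
of congruence modularity to obtain equivalence relations that depend on a
control value. By composing these in series and in parallel, they proved that
comparing pp-formulae is coNP-hard. Chen and Valeriote~\cite{CV19} found the
same boundary for learnability. Lemmas~\ref{l.switch} and~\ref{l.guard} adapt
their idea.

Counting modulo primes is a familiar source of NP-hardness~\cite{SM73}. Cai
and Furst~\cite{CF91} used Barrington's theorem to show that polynomial space
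can be simulated by a machine that has a clock but retains only a bounded
amount of information between ticks. What we add is that every language
without an edge polymorphism can implement such a machine, with equality
supplying the clock and switches supplying the memory.

\section{Summary}
\label{sec.summary}

We have classified the temporal clause languages over every finite domain. An
edge polymorphism gives polynomial time for initial and step clauses, in both
linear and branching time, and NP-completeness when sometime clauses are added
in linear time. Without one, the problems are as hard as for unrestricted
clauses. Among the tractable languages, resolution is polynomial precisely for
those with a near-unanimity polymorphism. For restrictions given by a finite
language with equality, this answers the question on efficient subsets raised
in~\cite{FDP01}.

\subsection{Future Work}

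Our clock depends on initial clauses and on equality. The classification
changes if either is withheld, and we have not determined it in those cases.
We have also left open the effect of sometime clauses in branching time.

Theorem~\ref{t.res} shows that some tractable languages are beyond the reach
of resolution. It would be useful to extend the calculus with a rule that
operates on the representations of \S\ref{sec.edge}, much as classical solvers
have been extended with Gaussian elimination.

\end{document}
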